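\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\PGL}{{\rm PGL}_2(\R)}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\dd}{{\rm d}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}

\title[Integrability on exotic spheres]{Exotic spheres, $2$-connected
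$7$-manifolds and real-analytic complete integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the closed $2$-connected $7$-manifolds whose cotangent
bundle carries a real-analytically completely integrable convex hamiltonian:
they are those with cyclic fourth cohomology group. In particular every exotic
$7$-sphere has such a hamiltonian, which answers a question of Butler. The same
is proven for the Kervaire spheres, giving exotic examples in infinitely many
dimensions. The integrals come from Hitchin systems on real Schottky curves,
where the curve is made to depend on the values of the integrals.
\end{abstract}
\maketitle

\section{Introduction}
The smooth structure of a configuration space can obstruct integrability.
Butler \cite{Butler} proved that no convex hamiltonian over an exotic torus is
real-analytically completely integrable, and asked what happens over exotic
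spheres. The difficulty there is a shortage of constructions: the known
examples are mostly derived from Lie groups, and exotic spheres have little
symmetry. This paper gives a construction by gluing.

\subsection{Complete integrability}
Let $\Sigma$ be a closed connected smooth $n$-manifold, equipped with its
essentially unique real-analytic structure. A hamiltonian $H:T^*\Sigma\to\R$ is
\emph{convex} if it is superlinear and has positive definite hessian on each
fibre. It is \emph{real-analytically completely integrable} if there are
Poisson commuting functions $H=f_1,\ldots,f_n$, real-analytic on all of
$T^*\Sigma$, whose differentials are independent somewhere, and hence almost
everywhere. A \emph{Finsler hamiltonian} is a function on $T^*\Sigma\setminus0$
that is positively homogeneous of degree $2$ and has positive definite fibre
hessian. Its integrability is defined in the same way, on
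$T^*\Sigma\setminus 0$. Below, analytic means real-analytic.

\subsection{Main Results}
Question 3 of \cite{Butler} asks whether every exotic $7$-sphere is the
configuration space of a real-analytically completely integrable convex
hamiltonian. The first theorem settles the existence problem for all
$2$-connected $7$-manifolds.

\begin{thm}\label{thm:7}
Let $\Sigma$ be a closed $2$-connected smooth $7$-manifold. The following are
equivalent:
\begin{enumerate}
\item $H^4(\Sigma;\Z)$ is cyclic (trivial, finite or infinite);
\item $T^*\Sigma$ has a real-analytically completely integrable convex
hamiltonian;
\item $T^*\Sigma\setminus 0$ has a real-analytically completely integrable
Finsler hamiltonian.
\end{enumerate}
\end{thm}

\begin{corollary}
Each of the $28$ oriented homotopy $7$-spheres satisfies {\rm(2)} and {\rm(3)}.
\end{corollary}

Thus, in contrast with tori, the smooth structure of a $2$-connected
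$7$-manifold plays no role. Neither do its linking form and Pontryagin class.
The method is not confined to dimension $7$.

\begin{thm}\label{thm:K}
For every $k\geq2$, the Kervaire sphere of dimension $4k+1$ has a convex
hamiltonian and a Finsler hamiltonian that are real-analytically completely
integrable.
\end{thm}

This sphere is exotic whenever $k+1$ is not a power of $2$ \cite{Browder}.

\subsubsection{Related work}
Paternain and Spatzier \cite{PS} integrated a geodesic flow on the
Gromoll-Meyer sphere. To my knowledge, this was the only exotic sphere known to
satisfy (2). Their method has been extended to other biquotients
\cite{Baz,BJ,Butler}, but no other exotic sphere is a biquotient
\cite{KZ,Totaro}. Goette, Kerin and Shankar \cite{GKS} describe a large family
of $2$-connected $7$-manifolds, including all homotopy spheres, as quotients of
cohomogeneity one manifolds. That family does not exhaust (1) \cite{GKS2}, and
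it is not used here.

Obstructions to analytic integrability in higher dimensions go back to Taimanov
\cite{Taimanov}. The recent preprints of Chen and Jiang \cite{CJ} and of Liu,
Liu and Zhang \cite{LLZ} prove Paternain's conjecture that analytic
integrability forces zero topological entropy. The necessity of (1) is a short
deduction from \cite{LLZ}. The contribution of this paper is the existence
statements, which do not depend on those preprints.

Three earlier ideas enter the proof. Hitchin's systems \cite{Hitchin} were
written in Schottky coordinates by Levin and Olshanetsky \cite{LO} and Enriquez
\cite{Enriquez}; see also Felder \cite{Felder}. Fried \cite{Fried} represented
the mapping classes of $S^3\times S^3$ by words in two quaternions. The use of
action integrals to prove the convergence of a normal form is due to Zung
\cite{Zung}.

\subsubsection{Technical clarifications}
The hamiltonians constructed here are not claimed to be riemannian, nor their
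integrals to be polynomial in the momenta. In (2), the hamiltonian and the
integrals are analytic at every point of $T^*\Sigma$, the zero section
included.

\subsubsection{A sketch of the proofs}
Each manifold to be treated is a union
\begin{equation}\label{eq:sigma}
\Sigma=(D^m\times B_0)\cup_N(D^m\times B_1),
\end{equation}
where $N$ is a product of two spheres. A \emph{bridge} is, roughly, an analytic
path of integrable geodesic flows on $N$ whose endpoints are adapted to the two
halves (Definition \ref{def:bridge}).

\begin{thm}\label{thm:glue}
If the decomposition \eqref{eq:sigma} admits a bridge, then $\Sigma$ has a
convex hamiltonian and a Finsler hamiltonian that are real-analytically
completely integrable.
\end{thm}

Section \ref{sec:hitchin} obtains bridges by moving a real curve from one nodal
degeneration to another. Section \ref{sec:model} couples a bridge to a pendulum
that swings between the two halves of $\Sigma$. The parameter of the bridge is
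a function of the pendulum's energy rather than its position, so it is
conserved. An analytic function of the energy cannot be locally constant, and
for this reason analytic approximation makes the integrals singular over a
neighbourhood of the cores $0\times B_i$. Sections \ref{sec:nf} and
\ref{sec:an} remove these singularities with a normal form and the
Newlander-Nirenberg theorem. Section \ref{sec:top} contains the topology.

\section{Bridges}\label{sec:bridge}
Let $N$ be a closed connected analytic manifold. An \emph{end} is an analytic
diffeomorphism $N\cong S^{m-1}\times B$, $m\geq3$. Given an end, write a point
$\eta\in T^*N$ as $(u,\xi,\zeta)$ with $|u|=1$, $u\cdot\xi=0$ and
$\zeta\in T^*B$, and put
$$L=u\wedge\xi,\qquad \ell^2=|L|^2=|\xi|^2 .$$
The antipodal map of $S^{m-1}$ gives an involution $\iota$ of $N$, and of
$T^*N$. Two ends, indexed by $i=0,1$, determine the manifold \eqref{eq:sigma}.

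\begin{definition}\label{def:bridge}
A \emph{bridge} between the two ends is a finite list
$F^s=(F^s_1,\ldots,F^s_r)$ of fibrewise homogeneous polynomials on $T^*N$,
jointly analytic in $(s,\eta)$ for $s$ near $[0,1]$, such that
\begin{enumerate}
\item[(B1)] for each $s$, the $F^s_j$ Poisson commute and are invariant under
$\iota_0$ and $\iota_1$;
\item[(B2)] $h^s=F^s_1$ is a positive definite quadratic form;
\item[(B3)] for $i=0,1$, the list $F^i$ contains the function $\ell^2$ of the
$i$-th end, and $\dd F^i$ has rank $\dim N$ somewhere;
\item[(B4)] for $s$ near $i$, in the coordinates of the $i$-th end,
$$F^s=\cF\bigl(s-i,\ (s-i)\,u^{\otimes4},\ L,\ \zeta\bigr),$$
where the components of $\cF$ are homogeneous polynomials in $(L,\zeta)$ whose
coefficients are analytic near $0\times0\times B_i$.
\end{enumerate}
\end{definition}

The list may be redundant. The following observation allows $s$ to depend on
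the integrals.

\begin{lemma}\label{lem:freeze}
Let $A^s$ be a list of functions that commute for each fixed $s$. Suppose that
the function $s=s(P)$ solves $s=\psi(A^s(P))$, and that
$\partial_s(\psi\circ A^s)\neq1$ there. Then the components of
$P\mapsto A^{s(P)}(P)$ commute, and this map has the same rank at $P$ as $A^s$
with $s$ frozen at $s(P)$.
\end{lemma}

\begin{proof}
Differentiation of the equation shows that $\dd s$ lies in the span of the
frozen differentials, and also in the span of the unfrozen ones. So the two
spans coincide, and the first is isotropic.
\end{proof}

\section{Hitchin systems on real Schottky curves}\label{sec:hitchin}
Two cases are treated together.
\begin{enumerate}
\item[(A)] $\Gamma$ is free of rank $2$, $G=\SU_2=S^3$, $m=4$ and
$N=\Hom(\Gamma,G)$. A \emph{basis} is any free basis $c=(c_1,c_2)$. It
identifies $N$ with $S^3\times S^3$ by $g\mapsto(g(c_1),g(c_2))$.
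\item[(B)] $\Gamma=\Z_2*\Z_2$, $G=\SO_m$ with $m\geq5$ odd, and
$N=S^{m-1}\times S^{m-1}$. The point $(u,v)$ determines the homomorphism $g$
that sends the two generators to $R_u,R_v$, where $R_u=2u\otimes u-1$. In this
way $N$ covers a component of $\Hom(\Gamma,G)$. A \emph{basis} is the conjugate
of the standard pair of generators by some $w\in\Gamma$. It gives the product
coordinates $(g(w)u,g(w)v)$ on $N$.
\end{enumerate}
In either case a basis determines two ends, one for each sphere.

\begin{prop}\label{prop:bridge}
Any two ends determined by bases are joined by a bridge.
\end{prop}

\subsection{Commuting hamiltonians}
The \emph{letters} of a basis $c$ are the elements $c_j^{\pm1}$; there are four
in case (A) and two in case (B). A homomorphism $\gamma:\Gamma\to\PGL$ is
\emph{Schottky} if, for some basis, there are disjoint closed round discs
$D_e\subset\C P^1$, indexed by the letters and invariant under complex
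conjugation, such that $\gamma(e)$ maps the exterior of $D_{e^{-1}}$ onto the
interior of $D_e$. Write $wy$ for $\gamma(w)(y)$. Let $\Delta$ be the complement
of the discs, call the components of $\Delta\cap\R P^1$ \emph{gaps}, and let
$\Omega=\Gamma\bar\Delta$. The set $\Omega$ is open and connected and contains
all non-real points. Let $\cP_0$ be the analytic manifold of pairs
$(\gamma,z)$, where $\gamma$ is Schottky and $z\in\Omega\cap\R P^1$ has trivial
stabilizer.

For non-real $y$ and $A\in\g_\C$, define
\begin{equation}\label{eq:M}
M_{y,A}(x)=\sum_{w\in\Gamma}\Ad_{g(w)}A\cdot w'(y)
\left(\frac1{x-wy}-\frac1{z-wy}\right),\qquad x\in\Omega .
\end{equation}

\begin{lemma}
Away from its poles, the series \eqref{eq:M} converges and depends analytically
on $(\gamma,z,g)$.
\end{lemma}

\begin{proof}
For a reduced word $w$ with last letter $e$, let $\|w'\|$ be the supremum of the
spherical derivative of $\gamma(w)$ outside $D_{e^{-1}}$. Let $\beta_k$ be the
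sum of $\|w'\|$ over the words of length $k$. The chain rule gives
$\beta_{k+l}\leq\beta_k\beta_l$. By Koebe's distortion theorem, $\|w'\|$ is at
most a constant times the length of the image under $w$ of a fixed gap. These
images are disjoint arcs of $\R P^1$, so $\sum\beta_k<\infty$, and $\beta_k<1$
for some $k$. This inequality survives small complex perturbations of $\gamma$.
Hence $\beta_k$ decays exponentially, uniformly on a complex neighbourhood of
$\gamma$. For $g$ in a thin enough complex neighbourhood of $\Hom(\Gamma,G)$,
the exponential growth rate of $\Ad_{g(w)}$ is as small as one likes. So the
series converges uniformly on a complex neighbourhood.
\end{proof}

The $1$-form $\bigl((x-y)^{-1}-(z-y)^{-1}\bigr)\dd y$ is invariant under
simultaneous M\"obius transformations of $x,y,z$. It follows that $M=M_{y,A}$
satisfies
\begin{equation}\label{eq:aut}
M(z)=0,\qquad M(wx)=\Ad_{g(w)}M(x)+M(wz).
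\end{equation}
Thus $w\mapsto M(wz)$ is a cocycle, and $\dot g(w)=M(wz)g(w)$ defines a complex
vector field $X_{y,A}$ on $N$. Extend an invariant inner product on $\g$
bilinearly to $\g_\C$, and define functions of $\eta\in T^*N$ by
$$\langle A,\phi(y)\rangle=\eta(X_{y,A}),\qquad
Q(y)=\langle\phi(y),\phi(y)\rangle .$$
These definitions make no reference to a basis. Let $J:T^*N\to\g$ be the
momentum map of the action of $G$ by conjugation. The next lemma is Hitchin's
commutativity theorem in this setting, cf.\ \cite{Enriquez,Felder}.

\begin{lemma}\label{lem:comm}
The real and imaginary parts of the functions $Q(y)$ commute with each other
and with $J$.
\end{lemma}

\begin{proof}
First, a solution $M$ of \eqref{eq:aut} that is holomorphic on $\Omega$
vanishes. Indeed, $\int_\Delta\langle\dd M\wedge\dd\bar M\rangle=
\int_{\partial\Delta}\langle M,\dd\bar M\rangle$. The letters pair the boundary
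circles, reversing their orientations, and they preserve the last integrand up
to an exact form. So the integral equals its negative, and $\dd M=0$.

Let $y,y'$ lie in distinct free orbits. Write $M,X$ for $M_{y,A},X_{y,A}$, and
$M',X'$ for $M_{y',A'},X_{y',A'}$. Differentiation of \eqref{eq:aut} shows that
$$M''=XM'-X'M-[M,M']$$
also satisfies \eqref{eq:aut}, and that its cocycle is that of $[X,X']$. The
residue of $M$ at $y$ is the constant $A$, so $X'M$ is regular at $y$.
Similarly $XM'$ is regular at $y'$. Hence $M''$ has simple poles, with residues
$-[A,M'(y)]$ at $y$ and $-[M(y'),A']$ at $y'$. By the first paragraph,
$$[X,X']=-X_{y,[A,M'(y)]}-X_{y',[M(y'),A']}.$$
The bracket $\{Q(y),Q(y')\}$ at $\eta$ is $\pm4\,\eta([X,X'])$, with
$A=\phi(y)$ and $A'=\phi(y')$ evaluated at $\eta$. It vanishes because
$\langle[A,\cdot\,],A\rangle=0$. The restriction on $y,y'$ is removed by
continuity. Finally, $\overline{Q(y)}=Q(\bar y)$, and $Q(y)$ is $G$-invariant.
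\end{proof}

\subsection{Nodal curves}
Fix a basis $c$ and write
$\eta(\dot g)=\sum_j\langle\xi_j,\dot g(c_j)g(c_j)^{-1}\rangle$. In case (A) put
$S_{c_j}=\xi_j$ and $S_{c_j^{-1}}=-\Ad_{g(c_j)}^{-1}\xi_j$. In case (B) take
$\xi_j$ in the $(-1)$-eigenspace of $\Ad_{g(c_j)}$ and put $S_{c_j}=2\xi_j$.
Each $S_e$ is a linear function of the angular momentum $L$ of the
corresponding sphere, $|S_e|^2$ is a positive multiple of $|L|^2$, and
$J=\sum S_e$. Rearrangement of \eqref{eq:M} gives
\begin{equation}\label{eq:phi}
\phi(y)=\sum_{we\ {\rm reduced}}\Ad_{g(w)}S_e
\left(\frac1{wez-y}-\frac1{wz-y}\right),
\end{equation}
where $w$ is a possibly empty word and $e$ is a letter. This formula extends
$\phi$ to $\Omega\setminus\Gamma z$.

Write
$$\gamma(c_j)(y)=a_j-\frac{q_j}{y-b_j},$$
with $a_j=b_j$ in case (B). The numbers $a_j,b_j,q_j$ are affine coordinates on
the projective space of $2\times2$ matrices, traceless in case (B). A
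\emph{nodal point} is a point with $q_1=q_2=0$ at which
\begin{itemize}
\item in case (A), $a_1,b_1,a_2,b_2,z$ are distinct and $\{a_1,b_1\}$ separates
$\{a_2,b_2\}$ in $\R P^1$;
\item in case (B), $a_1,a_2,z$ are distinct.
\end{itemize}
Translates of such points by $\PGL$ are also called nodal. Let $O_c$ be a small
$\PGL$-invariant neighbourhood of the nodal points. Its subset
$\{q_1q_2\neq0\}$ is an open subset of $\cP_0$. Attach $O_c$ to $\cP_0$ along
this subset, for every basis $c$. The result is an analytic manifold $\cP$,
possibly non-Hausdorff, on which $\PGL$ acts.

\begin{lemma}\label{lem:nodal}
\begin{enumerate}
\item On $O_c$, the function $\phi(y)$ is linear in the $S_e$, with coefficients
that are analytic functions of $a_j,b_j,q_j,z$ and of the matrices
$q_j\Ad_{g(c_j)}^{\pm1}$. In particular $Q(y)$ is analytic on $\cP\times T^*N$.
\item At each point of $\cP$, some finite sum of the forms ${\rm Re}\,Q(y)$, with
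$y$ non-real, is positive definite.
\item At a nodal point, the real and imaginary parts of the $Q(y)$ span a
finite-dimensional space that contains $\ell^2$ for both spheres. There is a
finite commuting set of homogeneous polynomials in $J$, independent of the nodal
point, which together with this space has rank $\dim N$ somewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One has $c_jx-c_jx'=q_j(x-x')/\bigl((x-b_j)(x'-b_j)\bigr)$, and a similar
formula for $c_j^{-1}$. Apply these to $wz-wez$, one letter of $w$ at a time.
Because $we$ is reduced, the denominators stay away from $0$ for small complex
$q$. So the bracket in \eqref{eq:phi} is the product of one factor $q_j$ for each
letter $c_j^{\pm1}$ of $w$, and of a holomorphic function bounded by
$C^{|w|+1}$. Assign each $q_j$ to the corresponding factor of $\Ad_{g(w)}$.

(2) For real $y$ the form $Q(y)=|\phi(y)|^2$ is non-negative. If it vanishes at
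$\eta$ for all $y$ in an interval, then $\phi\equiv0$ at $\eta$. At a point of
$\cP_0$ one may assume that $z\in\Delta$, after conjugating the basis and moving
the circles slightly. Then $wz\in D_e$ exactly when $w$ begins with $e$, and
\eqref{eq:phi} gives $\oint_{\partial D_e}\phi\,\dd y=-2\pi iS_e$. The same holds
on $O_c$, with small circles around $a_j,b_j$. Thus $\eta=0$. By compactness, the
sum of $Q(y)$ over finitely many real $y$ is positive definite. Now move these
points slightly off the real line.

(3) One may take $z=\infty$. Then $\phi(y)=\sum_eS_e/(y_e-y)$, where the $y_e$
are the points $a_j,b_j$. The span in question is that of the partial fraction
coefficients of $Q$, and the coefficient of the double pole at $y_e$ is
$|S_e|^2$.

In case (A), this is a Gaudin system. The numerator $P$ of $\phi$ is an
$\R^3$-valued cubic polynomial, arbitrary if the $S_e$ are arbitrary. The map
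$P\mapsto\langle P,P\rangle$ has rank $7$ when the components of $P$ have no
common zero in $\C P^1$. Where the $S_e$ are non-zero, $T^*N$ submerses onto the
set $|S_{c_j}|=|S_{c_j^{-1}}|$, $j=1,2$, which is defined by two linear
conditions on $\langle P,P\rangle$. This set contains polynomials without zeros:
if three of the $S_e$ are fixed and independent, then the existence of a zero
confines the fourth to a curve. So $Q$ has rank $5$ generically. One component of
$J$, which is not $G$-invariant, raises the rank to $6$.

In case (B), $T^*N$ is generically mapped by $J$ submersively to the
$(4m-10)$-dimensional manifold of skew matrices of rank $4$, in which generic
adjoint orbits have codimension $2$. The argument-shift method gives a complete
commuting set of homogeneous polynomials on any adjoint orbit of a compact group
\cite{MF,Bolsinov}. With the Casimirs, it has rank $(2m-6)+2$. It remains to see
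that $|S_{c_1}|,|S_{c_2}|$ are independent on a generic fibre of $J$. The two
decomposable summands of $J$ lie in the copy of
${\mathfrak{so}}_4=\R^3\oplus\R^3$ that contains $J$, where decomposable means
that the two components have equal length. Hence $|S_{c_1}|$ and $|S_{c_2}|$ are
constrained only by triangle inequalities. The total rank is $2m-2$.
\end{proof}

\subsection{Changing the basis}
Say that two points of $\cP$ are \emph{equivalent} if one lies in the same
component as a $\PGL$-translate of the other.

\begin{lemma}\label{lem:conn}
All nodal points, of all bases, are equivalent.
\end{lemma}

\begin{proof}
Start at a nodal point of $O_c$ with $z$ in an arc adjacent to $a_1$, and give
$q_1,q_2$ small non-zero values, positive in case (B). Slide $z$ along $\R P^1$
into $D_{c_1}$ until $z=c_1z'$, with $z'$ in a gap adjacent to $D_{c_1^{-1}}$.
Translation by $\gamma(c_1)^{-1}$ turns this point into the point with
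coordinates $(a,b,q,z')$ for the basis $c_1cc_1^{-1}$. Now let $q$ return to $0$.
The same move is available for every letter.

In case (B), $\PGL$ is transitive on the nodal points of each basis, so the proof
is complete.

In case (A), the nodal points of $c$ form at most four classes, according to the
arc that contains $z$. In the move above, either gap adjacent to $D_{c_1^{-1}}$
can be reached, by the choice of the sign of $q_1$. Hence the two arcs adjacent to
$a_1$ give the same class. By symmetry there is a single class $[c]$. It is
unchanged when $c_1,c_2$ are permuted or inverted, because the charts then
overlap arbitrarily near their nodal points. By Nielsen's theorem, it remains to
show that $[c]=[(c_1,c_1^{-1}c_2)]$.

Near a nodal point with $q_1>0$, normalize so that $\gamma(c_1)(y)=ky$ with
$k>1$. One may suppose that $D_{c_2}$ meets the positive axis, and that
$D_{c_2^{-1}}$ and $z$ meet the negative axis. The discs of $c_1^{\pm1}$ are
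bounded by the circles with diameters $[x_-,x_+]$ and $[kx_-,kx_+]$, for some
$x_-<0<x_+$. For $t\in[0,1]$, replace $\gamma(c_2)$, $D_{c_2}$ and $x_+$ by
$k^t\gamma(c_2)$, $k^tD_{c_2}$ and $k^tx_+$. The discs remain disjoint and $z$
remains in a gap, so this is a path in $\cP_0$. Its endpoint has, for the basis
$(c_1,c_1^{-1}c_2)$, the coordinates that its initial point has for $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bridge}]
By Lemma \ref{lem:conn}, a continuous path $p(s)$ in $\cP$ joins nodal points of
the two bases. Its graph has a Hausdorff neighbourhood in $\cP\times\R$. To see
this, cover $[0,1]$ by short open intervals $T_l$, only consecutive ones meeting,
such that $p(T_l\cup T_{l+1})$ lies in a coordinate chart $U_l$, and take
$\bigcup_l(U_{l-1}\cap U_l)\times T_l$. By the Grauert-Morrey theorem
\cite{Grauert}, one may therefore assume that $p$ is analytic.

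Evaluate the functions $Q(y)$ at $p(s)$. Lemma \ref{lem:nodal}(2) and a partition
of unity on $[0,1]$, approximated by polynomials, give a positive definite
combination $h^s$ of finitely many ${\rm Re}\,Q(y)$. Complete the list with the
polynomials in $J$ of Lemma \ref{lem:nodal}(3), and with enough constant linear
combinations of the ${\rm Re}\,Q(y)$ and ${\rm Im}\,Q(y)$ to ensure (B3). The
involutions $\iota_i$ multiply $g$ by a central character, trivial in case (B), so
they preserve $X_{y,A}$ and $J$. With Lemma \ref{lem:comm} this gives (B1).
Finally, $q_j$ vanishes at $s=i$, and $\Ad_{g(c_j)}^{\pm1}$ is a linear function
of $u^{\otimes4}$ on the $j$-th sphere. So (B4) follows from Lemma
\ref{lem:nodal}(1).
\end{proof}

\section{A smooth convex model}\label{sec:model}
This section begins the proof of Theorem \ref{thm:glue}. It is convenient to add
a circle, with momentum $\mu$. Replace $N$ and $B_i$ by their products with $S^1$,
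replace $h^s$ by $h^s+\mu^2$, and append $\mu$ to the list. The result is again a
bridge, for which the same notation is kept. Put
$$X=T^*(\Sigma\times S^1)\setminus0 .$$
The group $K=\R_+\times S^1$ acts on $X$ by dilations and rotations, with compact
quotient. In sections \ref{sec:model} and \ref{sec:an} all maps are
$K$-equivariant, and all integrals are homogeneous and $S^1$-invariant.
Convergence is understood on compact sets.

\subsection{The pendulum}
Small constants $\delta,\nu_0>0$, depending only on $h^s$, are fixed in the
proofs below. Choose $\nu_1\in(0,\nu_0)$ and a smooth function $\s:\R\to[0,1]$ with
$$\s=1\ \text{ on }(-\infty,\nu_1],\qquad \s=0\ \text{ on }[\nu_0,\infty),\qquad
|\nu\s'(\nu)|+|\nu^2\s''(\nu)|\leq\delta .$$
Put $V_0=1$ and $V_1=2/\nu_1$. Choose a smooth $V:\R\to[1,\infty)$, even about
$t=0$ and $t=8$, with $V(t)=V_i+(t-8i)^2$ for $|t-8i|\leq3$.

The maps $(t,y)\mapsto(16i-t,\iota_iy)$, $i=0,1$, generate a group that acts
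freely and properly on $\R\times N$. Let $\hat X$ be the quotient of
$T^*(\R\times N)\setminus0$ by this group. For $\eps>0$, define functions
$\rho,H,s$ on $\hat X$ by
\begin{equation}\label{eq:pend}
\rho^2=\eps^{-2}h^s(\eta),\qquad H=p_t^2+V(t)\rho^2,\qquad s=\s(\rho^2/H).
\end{equation}
In the \emph{rescaled variables} $(t,p_t,\eta/\eps)$, these equations do not
involve $\eps$.

\begin{lemma}\label{lem:pend}
If $\delta$ is small, then \eqref{eq:pend} has a unique solution, which is smooth
and non-degenerate. The functions $H,F^s_1,\ldots,F^s_r$ commute, and $H$ has
positive definite fibre hessian.
\end{lemma}

\begin{proof}
One has $|\partial_s\log(\rho^2/H)|\leq|\partial_s\log h^s|\leq C$. So the last
equation is a fixed point problem for a contraction with constant $C\delta$. Near
$\eta=0$ its solution is $s=1$. Commutativity follows from Lemma \ref{lem:freeze}.

Fix a fibre, and absorb the constant $V(t)^{1/2}/\eps$ into $\eta$. For frozen
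$s$, the $k$-th fibre derivatives of $\log(\rho^2/H)$ are $O(|\eta|^{-k})$. Hence
those of $s$ are $O(\delta|\eta|^{-k})$ for $k=1,2$. The hessian of $H$ therefore
differs by $O(\delta)$ from that of the frozen form $p_t^2+h^s(\eta)$. All the
constants depend only on $h^s$.
\end{proof}

\subsection{Passing through the cores}
Away from the cores, $\Sigma\times S^1$ is $(0,8)\times N$. Fix an end $i$ and
measure $t$ from it. Near the core use coordinates
$(x,p,\zeta)\in T^*(\R^m\times B_i)$, with $|x|=t$ and $L=x\wedge p$. Put
$$\rho_*^2=\eps^{-2}\cF_1(0,0,L,\zeta).$$
This is a function both on $T^*(\R^m\times B_i)$ and on $T^*(\R\times N)$. It
commutes with $|x|^2$, $x\cdot p$, $|p|^2$ and $\ell^2$, and
$\ell\leq C\eps\rho_*$.

Polar coordinates are singular at $x=0$. They will be replaced by coordinates
that use the major axis of the orbit of a harmonic oscillator. Put
$$I=\tfrac12(x\cdot x+p\cdot p),\qquad \kappa=(1-\ell^2/I^2)^{1/2},\qquad
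a=\frac{x+{\rm i}p}{\sqrt2},\qquad b=\frac{x-{\rm i}p}{\sqrt2}.$$
Then $a\cdot b=I$ and $(a\cdot a)(b\cdot b)=I^2\kappa^2$. Where $\ell<I$, choose
$\alpha,\beta$ with $\alpha^2=a\cdot a$, $\beta^2=b\cdot b$ and
$\alpha\beta=I\kappa$. Define $\Psi_1(x,p,\zeta)=(t,p_t,u,L,\zeta)$ by
\begin{equation}\label{eq:psi1}
t+{\rm i}p_t=\sqrt{2/\kappa}\;\alpha,\qquad t-{\rm i}p_t=\sqrt{2/\kappa}\;\beta,
\qquad u=\frac{a/\alpha+b/\beta}{\sqrt{2+2/\kappa}} .
\end{equation}
This is well defined modulo the common sign of $(t,p_t,u)$, which is one of the
identifications defining $\hat X$. Write $I=\frac12(t^2+p_t^2)$ on the target.
The map $\Psi_1$ preserves $I$ and intertwines the two flows of $I$. On the
cross-section $\{x\cdot p=0,\ |x|>|p|\}$ it is given by $p_t=0$, $u=x/|x|$,
$\xi=|x|p$, so it preserves the restriction of the Liouville form. Hence $\Psi_1$
is a symplectomorphism between the two sets $\{\ell<I\}$.

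The oscillator should have frequency proportional to $\rho_*$. Let $R$ and
$\hat R$ be the time-one maps of $\frac12(x\cdot p)\log\rho_*$ and
$\frac12tp_t\log\rho_*$. They are equivariant if $\R_+$ acts with weight $\frac12$
on $(x,p)$ and $(t,p_t)$ in their targets. Put
$$\Psi_2=\hat R^{-1}\circ\Psi_1\circ R .$$
This map preserves $\rho_*$, and carries $E=|p|^2+\rho_*^2|x|^2$ to
$p_t^2+\rho_*^2t^2$. To write it out, let
$w=(p+{\rm i}\rho_*x)\cdot(p+{\rm i}\rho_*x)$ and now
$\kappa=(1-4\rho_*^2\ell^2/E^2)^{1/2}$. Then $\Psi_2$ is the map
\begin{equation}\label{eq:psi2}
p_t+{\rm i}\rho_*t=(w/\kappa)^{1/2},\qquad
u=\text{the direction of }\ {\rm Re}\bigl(w^{-1/2}(p+{\rm i}\rho_*x)\bigr),
\end{equation}
with $L,\zeta$ unchanged, followed by the flow of $\rho_*^2$ for the time
$(x\cdot p)(1-\kappa^{-1})/4\rho_*^2$. These expressions for $t,p_t,u$ and the time
are even in $\rho_*$, and they extend analytically to $\rho_*=0$, $p\neq0$.

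For $j\leq\frac12$, define the \emph{wells}
$$Y(j)=\{|x|^2+|p|^2/\rho_*^2<2j\}\subset X,\qquad
\hat Y(j)=\{t^2+p_t^2/\rho_*^2<2j\}\subset\hat X .$$
There is one of each at either end; the same symbols denote the union over the
two ends. On $\hat Y(\frac12)$ one has $s=i$.

\begin{lemma}\label{lem:Psi}
For small $\eps$ there is a symplectomorphism
$\Psi:X\setminus Y(\frac1{10})\to\hat X\setminus\hat Y(\frac1{10})$ that equals
$\Psi_2$ where $|x|\leq2$. Outside the two sets $|x|<1$, in rescaled polar
coordinates, $\Psi$ tends to the identity in $C^\infty$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $(r,p_r,\eta)$ be polar coordinates on $\frac12\leq|x|\leq3$, and let
$\varphi_f$ denote the flow of $f$. By \eqref{eq:psi2},
\begin{equation}\label{eq:AB}
\Psi_2(r,p_r,\eta)=
\bigl(t,\ p_t,\ \varphi_{\ell^2}^A\,\varphi_{\rho_*^2}^B\,\eta\bigr).
\end{equation}
Here $t,p_t,A,B$ are functions of $(r,p_r,\ell^2,\rho_*^2)$ that do not depend on
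$\eps$ and are analytic where $\ell^2$ is small compared with $p_r^2+\rho_*^2$. At
$\ell=0$ one has $(t,p_t,B)=(r,p_r,0)$. A map of the form \eqref{eq:AB} is
symplectic exactly when
$$p_r\,\dd r+t\,\dd p_t+A\,\dd\ell^2+B\,\dd\rho_*^2$$
is closed. By homogeneity this form is $\dd S$, where
$S(r,p_t,\ell^2,\rho_*^2)=rp_t+O(\ell^2)$. Replace $S$ by
$rp_t+\chi(r)(S-rp_t)$, where $\chi=1$ for $r\leq2$ and $\chi=0$ for
$r\geq\frac52$. The new function generates a symplectic map of the form
\eqref{eq:AB}, equal to the identity for $r\geq\frac52$. Doing this at both ends
defines $\Psi$.

In rescaled variables $\ell^2=O(\eps^2)$. Thus $t-r$, $p_t-p_r$ and $B$ are
$O(\eps^2)$, and $A$ is $O(1)$. The vector fields of $\ell^2$ and $\rho_*^2$ are
$O(\eps)$ and $O(\eps^{-1})$. So $\Psi$ is $O(\eps)$-close to the identity on
$r\geq\frac12$, with all derivatives. Outside the wells, $\Psi_2$ is a bijection and
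satisfies $t^2-|x|^2=O(\eps^2)$. It follows that $\Psi$ is a bijection.
\end{proof}

Define $H$ on $X$ to be $H\circ\Psi$ outside the wells, and
\begin{equation}\label{eq:cap}
H=|p|^2+(V_i+|x|^2)\,\rho_*^2
\end{equation}
inside them. The two formulae agree wherever $|x|\leq2$ and $s=i$.

\begin{prop}\label{prop:convex}
If $\delta,\nu_0$ are small, and $\eps$ is then taken small enough, $H$ has
positive definite fibre hessian on $X$.
\end{prop}

\begin{proof}
Outside the sets $|x|<1$ this follows from Lemmas \ref{lem:pend} and
\ref{lem:Psi}. Let $|x|<1$. At the end $i=1$ one has $s\equiv1$, and at the end
$i=0$ one has $s\equiv0$ where $\rho^2/H>\nu_0$. In these regions $H$ is the
positive definite quadratic form \eqref{eq:cap}.

There remain the points at the end $i=0$ where $\rho^2/H\leq\nu_0$. Normalize
$|p|=1$. The vector $y=(y_1,y_2)=(L,\zeta)/\eps$ is a linear function on the
fibre, and $|y|\leq C\sqrt{\nu_0}$. Put $u=p/|p|$. In the coordinates
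$(x\cdot u,|p|,u,L,\zeta)$, which are polar coordinates for $p$, the map $\Psi_2$
again has the form \eqref{eq:AB}. As before, it tends to the identity after
rescaling. So $H$ is the restriction to $y_1=x\wedge p/\eps$ of a function of the
independent variables $(p,y)$ that converges in $C^2$, as $\eps\to0$, to
$$|p|^2+\bigl(1+(x\cdot u)^2\bigr)\,h^s(u,\ u\,\lrcorner\,y_1,\ y_2),$$
with $s$ determined by \eqref{eq:pend}. At the points in question
$p\wedge y_1=0$, so $|u\,\lrcorner\,y_1|=|y_1|$. As in Lemma \ref{lem:pend}, the
$k$-th derivatives of $s$ are $O(\delta|y|^{-k})$. The hessian of the limit in the
direction $(\dot p,\dot y)$ is therefore at least
$$c\bigl(|\dot p|^2+|u\,\lrcorner\,\dot y_1|^2+|\dot y_2|^2\bigr)
-C(\delta+|y|)\bigl(|\dot p|^2+|\dot y|^2\bigr),$$
with $c,C$ depending only on $h^s$. For a direction tangent to the fibre,
differentiation of $p\wedge y_1=0$ gives $|u\wedge\dot y_1|\leq|y|\,|\dot p|$. Also
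$|\dot y_1|^2=|u\,\lrcorner\,\dot y_1|^2+|u\wedge\dot y_1|^2$. So the lower bound
exceeds $\frac c2(|\dot p|^2+|\dot y|^2)$ when $\delta,\nu_0$ are small, and
positivity persists for small $\eps$.
\end{proof}

From now on $\s$, $V$ and $\eps$ are fixed.

\section{A normal form}\label{sec:nf}
For $s\neq i$ the functions $F^s$ need not commute with $\ell$. This section
restores that symmetry away from $\ell^2=0$, with polynomial estimates in the
complex domain.

Fix an end. The complexification of $T^*S^{m-1}$ is
$${\mathcal S}=\{(u,L)\in\C^m\times\wedge^2\C^m\ :\ u\cdot u=1,\ u\wedge L=0\}.$$
Let ${\mathcal Z}$ be a connected complexification of $T^*B_i$, embedded in some
$\C^k$, to which $\cF$ extends. Let $D'\Subset D\Subset\wedge^2\C^m\times{\mathcal Z}$
be open sets. On ${\mathcal S}\times{\mathcal Z}$ put
$$\Lambda=1+|u|+|\ell^2|^{-1}.$$

\begin{lemma}\label{lem:nf}
Let $\cG(\sigma,w,L,\zeta)$ be bounded and holomorphic on
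$\{|\sigma|,|w|<c\}\times D$. Suppose that the components of
$G^\sigma=\cG(\sigma,\sigma u^{\otimes4},L,\zeta)$ commute for each $\sigma$, and
that $G^0=F^i$. Then there are a constant $C$ and a holomorphic function
$\chi_\sigma$ on
$$\{(L,\zeta)\in D',\quad C|\sigma|\Lambda^{18}<1\},$$
even in $u$ and bounded by $C\Lambda^{18}$, with the following property. The
hamiltonian flow $\theta_\sigma$ of $\chi_\sigma$, with $\sigma$ as time, is defined
on this set, and
$$G^\sigma\circ\theta_\sigma=\cN(\sigma,L,\zeta).$$
The map $\cN$ is holomorphic for decomposable $L$ with $C|\sigma|<|\ell^2|^{18}$,
and $|\cN-F^i|\leq C|\sigma|\,|\ell^2|^{-18}$.

The constant $C$ depends on $\cG$ only through $c$ and $\sup|\cG|$. Both $\chi$ and
$\cN$ depend holomorphically on parameters, and they inherit reality, homogeneity
and $S^1$-invariance from $\cG$.
\end{lemma}

\begin{proof}
\emph{The formal series.} The flow of $\ell$ is $2\pi$-periodic and fixes
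$(L,\zeta)$. The components of $u_\pm=u\pm{\rm i}\xi/\ell$ are eigenfunctions of
it. Let $\cA_d$ be the span of the products
$$f(L,\zeta)\cdot\ell^j\cdot(\text{a monomial of degree at most $d$ in }u_+,u_-),
\qquad j\geq-d,$$
with $f$ holomorphic on $D$. The brackets of the components of $u_\pm$ lie in
$\cA_2$, so $\{\cA_d,\cA_e\}\subset\cA_{d+e+2}$. Averaging over the flow of $\ell$
preserves $\cA_d$. So does the inverse of $\{\ell,\cdot\}$ on functions of mean
zero. The coefficient of $\sigma^k$ in $G^\sigma$ lies in $\cA_{4k}$.

Let $f^\sigma$ be a component of $G^\sigma$ with $f^0=\ell^2$. There is a unique
formal series $\chi_\sigma=\sum_{k\geq1}\sigma^{k-1}\chi_k$ such that
\begin{equation}\label{eq:norm}
\{\ell,f^\sigma\circ\theta_\sigma\}=0,\qquad
\chi_\sigma\circ\theta_\sigma\ \text{ has mean zero}.
\end{equation}
Indeed, the coefficient of $\sigma^k$ in $f^\sigma\circ\theta_\sigma$ is
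$\pm\frac{2\ell}k\{\ell,\chi_k\}$ plus terms that involve only the $\chi_j$ with
$j<k$. So the first condition determines $\chi_k$ up to its mean, and the second
determines the mean. If $\chi_j\in\cA_{8j-3}$ for $j<k$, then the known terms in
both conditions lie in $\cA_{8k-4}$, whence $\chi_k\in\cA_{8k-3}$. By uniqueness,
$\chi_k$ is independent of the branch of $\ell$, is even in $u$, and has the stated
symmetries and dependence on parameters.

For $k\geq1$, let $y_k$ denote either $\chi_k$, or the coefficient of $\sigma^k$ in
a coordinate of $\theta_\sigma$ or in a component of $G^\sigma\circ\theta_\sigma$.
Then $y_k\in\cA_{9k}$. Consequently $(\ell^2)^{9k}y_k$ is a polynomial in $u$ of
degree at most $9k$, with coefficients holomorphic on $D$.

\emph{Convergence at regular points.} Consider a point where $\ell^2\neq0$ and
$\dd F^i$ has rank $\dim N$. Both conditions hold along its orbit under the real
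flow of $\ell$, which is a circle. Select $\dim N$ components of $G^\sigma$,
including $f^\sigma$, that are independent there at $\sigma=0$. Their joint flow is
locally transitive on their level sets. By the implicit function theorem, the
period of the circle continues to a period of the joint flow, for nearby points and
small $\sigma$. As in the construction of action variables, the resulting periodic
flow is generated by a holomorphic function $\ell_\sigma$ of $G^\sigma$, namely
$\frac1{2\pi}\oint\lambda$, where $\lambda$ is the Liouville form.

The orbits of $\ell_\sigma$ are critical points of
$\oint(\lambda-\ell_\sigma\,\dd t)$ with critical value $0$. Differentiation in
$\sigma$ shows that $\partial_\sigma\ell_\sigma$ has mean zero on each of them. So the
equation $\partial_\sigma\ell_\sigma+X_{\chi_\sigma}\ell_\sigma=0$ has a unique
solution $\chi_\sigma$ of mean zero on these orbits, given by an integral along them.
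Its flow satisfies $\ell_\sigma\circ\theta_\sigma=\ell$, and therefore
\eqref{eq:norm}. Thus the formal series converge, and $|y_k|\leq C^k$ near the given
point. The neighbourhood and the constant depend on $\cG$ only through $c$ and
$\sup|\cG|$. Moreover every component of $G^\sigma\circ\theta_\sigma$ commutes with
$\ell$.

\emph{Uniform estimates.} Let ${\mathcal V}$ be the closure in $\C P^m\times D$ of
the set of points $([1:u],L,\zeta)$ with $(u,L)\in{\mathcal S}$. It is a
pure-dimensional analytic space, proper over $D$, and $(\ell^2)^{9k}y_k$ is a
holomorphic section of ${\mathcal O}(9k)$ on it. The points that are at infinity, or
have $\ell^2=0$, or where $\dd F^i$ drops rank, form an analytic subset
${\mathcal V}'$. It is nowhere dense by (B3).

Near any point, ${\mathcal V}$ is a finite branched cover of a polydisc, in which the
image of ${\mathcal V}'$ lies in a Weierstrass hypersurface. The maximum principle on
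vertical discs bounds any holomorphic function near that point by its supremum on a
fixed compact subset of ${\mathcal V}\setminus{\mathcal V}'$. Hence the bound $C^k$
for our sections holds locally everywhere on ${\mathcal V}$. By compactness,
$$|y_k|\leq C^k(1+|u|)^{9k}|\ell^2|^{-9k}\leq(C\Lambda^{18})^k
\qquad\text{over }D',$$
and also over a slightly larger set. This gives the assertions about $\chi$ and
$\theta$.

The Taylor coefficients of $G^\sigma\circ\theta_\sigma$ commute with $\ell$. For fixed
$(L,\zeta)$ the possible $u$ form a single complex orbit of $\ell$, so these
coefficients depend only on $(L,\zeta)$. The projection $\Pi=-L^2/\ell^2$ onto the
plane of $L$ has trace $2$, so $|\Pi_{jj}|\geq2/m$ for some $j$. The $j$-th column of
$\Pi$, divided by $\Pi_{jj}^{1/2}$, is an admissible $u$ with $|u|\leq C/|\ell^2|$.
Evaluation at this $u$ gives the assertions about $\cN$.
\end{proof}

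\section{Real-analytic gluing}\label{sec:an}

\subsection{An analytic pendulum}
Let $\tilde V$ and $\tilde\s$ be the convolutions of $V$ and $\s$ with gaussians whose
variances tend to $0$. The index of this sequence is suppressed, and all limits in
this section are taken along it. The convergence is in $C^\infty$. It is also uniform
on a fixed complex neighbourhood of any compact interval near which the original
function is a polynomial. The function $\tilde V$ is even about $0$ and $8$. By adding
to $\tilde\s$ a Hermite interpolation polynomial, which tends to $0$, arrange that
$\tilde\s-i$ vanishes to order $100$ at $1/\tilde V(8i)$ for $i=0,1$.

With $\tilde V,\tilde\s$ in place of $V,\s$, the equations \eqref{eq:pend} have an
analytic solution close to the old one. This gives analytic commuting functions
$\tilde H,\tilde F$ on $\hat X$, which converge to $H,F^s$ in $C^\infty$.

Fix an end, and again measure $t$ from it. Let $2\pi\cI(e)$ be the area enclosed by the
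oval $P^2+\tilde V(t)=e$ around $t=P=0$. If $t=t(y)$ solves
$\tilde V(t)=\tilde V(0)+y^2$, then
$$\cI\bigl(\tilde V(0)+E\bigr)=\frac E\pi\int_{-1}^1\sqrt{1-w^2}\;t'(w\sqrt E)\,\dd w .$$
Hence the inverse $\cE$ of $\cI$ is holomorphic on a fixed neighbourhood of
$[0,\frac12]$, and it converges there to $j\mapsto V_i+2j$. On such a neighbourhood,
$$\tilde\s\bigl(1/\cE(j)\bigr)=i+\tau j^{100}\,\psi(j),\qquad|\psi|\leq1,$$
where $\psi$ is holomorphic and the constant $\tau$ tends to $0$. Define a list $G$ of
functions of $(I,\eta)$ by
\begin{equation}\label{eq:G}
G=F^s(\eta),\qquad s=i+\tau I^{100}\rho^{-100}\psi(I/\rho),\qquad
\rho^2=\eps^{-2}h^s(\eta).
\end{equation}

\begin{lemma}\label{lem:R}
On $\hat Y(\frac12)\setminus\hat Y(\frac1{10})$ there is an analytic symplectic embedding
$\tilde R$, converging to $\hat R$ in $C^\infty$, that pulls back $G$ to $\tilde F$ and
$\rho^2\cE(I/\rho)$ to $\tilde H$.
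\end{lemma}

\begin{proof}
Work in $T^*(\R\times N)$, on a slightly larger shell. The integrals have full rank
generically, by (B3) and analyticity. A regular Liouville torus is the product of an oval
$p_t^2+\tilde V\rho^2=\tilde H$ and a torus in $T^*N$. The action along the oval is
$\tilde I=\rho\,\cI(\tilde H/\rho^2)$. So the flow of $\tilde I$ is $2\pi$-periodic on
regular tori, and hence everywhere.

In the quotient by the involution $(t,p_t,\eta)\mapsto(-t,-p_t,\eta)$, half of the oval is
a closed curve. Thus the time-$\pi$ map of $\tilde I$ is either the identity or this
involution. It is the involution, because that is so for the limit $I\circ\hat R$.

The hypersurface $\{p_t=0,\ t>0\}$ is a cross-section to the flow. Map it by
$(t,0,\eta)\mapsto((2\tilde I)^{1/2},0,\eta)$, and extend so as to intertwine the flows of
$\tilde I$ and $I$. The extension $\tilde R$ is symplectic, because it matches the two
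hamiltonians and the restrictions of the symplectic forms to the cross-sections. It commutes
with the involution above and with $\iota_i$, so it descends to the quotients. In the limit
the same recipe gives $\hat R$. On the cross-section, $\tilde H/\rho^2=\cE(\tilde I/\rho)$
turns the equation for $s$ into \eqref{eq:G}. This proves the last assertion, since all the
functions involved are invariant under the flows.
\end{proof}

\subsection{Filling the wells}
Let $Y=R(Y(\frac12))=\{I<\rho_*/2\}\subset T^*(\R^m\times B_i)$, and let $\omega$ denote the
canonical symplectic form. The functions $G\circ\Psi_1$ are in general singular on the subset
$\{\ell=I\}$ of $Y$, where the major axis is undefined. The remedy is to change the analytic
structure.

\begin{prop}\label{prop:fill}
There is an analytic structure on $Y$, $C^{10}$-compatible with the usual one, for which $I$
and the action of $K$ are analytic, together with an analytic symplectic form $\tilde\omega$
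and a list $\tilde G$ of analytic functions, such that
\begin{enumerate}
\item on $\{I>\rho_*/10\}$ the analytic structure is the usual one, $\tilde\omega=\omega$ and
$\tilde G=G\circ\Psi_1$;
\item $\tilde\omega\to\omega$ and $\tilde G\to F^i$ in $C^{10}$;
\item $\tilde\omega$ and $\tilde G$ transform under $K$ as $\omega$ and $F^i$ do, and the
component $\mu$ is unchanged and still generates the action of $S^1$.
\end{enumerate}
\end{prop}

\begin{proof}
By homogeneity it suffices to work on a thin complex neighbourhood ${\mathcal Y}$ of the
compact set $\{\rho_*=1,\ I\leq\frac12\}$. It is chosen invariant under $S^1$ and complex
conjugation, and independent of the sequence. It may be shrunk slightly without comment.

In \eqref{eq:G}, replace $\tau I^{100}$ by an independent variable $\sigma$, and regard the
remaining $I$ as a parameter. Write $s-i=\sigma y$. By (B4) the equation for $s$ becomes
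$$y=\rho^{-100}\psi(I/\rho),\qquad
\rho^2=\eps^{-2}\cF_1(\sigma y,\ y\cdot\sigma u^{\otimes4},\ L,\ \zeta).$$
The implicit function theorem gives $y$ as a holomorphic function of
$(\sigma,\sigma u^{\otimes4},L,\zeta,I)$, with a domain and a bound that do not depend on the
sequence. By Lemma \ref{lem:freeze}, the resulting list $G^\sigma$ satisfies the hypotheses of
Lemma \ref{lem:nf}. Let $\chi$ and $\cN$ be given by that lemma.

Formula \eqref{eq:psi1} defines $\Psi_1$ holomorphically on $\{|\ell^2|<\frac78|I|^2\}$. There
$\alpha,\beta$ are bounded and $|\alpha\beta|\geq c|I|$, so $|u|\leq C/|I|$. Consequently
\begin{equation}\label{eq:e1}
G\circ\Psi_1-F^i=O(\tau|I|^{96})\qquad\text{where }|\ell^2|<\tfrac78|I|^2 .
\end{equation}
On the other hand $\cN_1=\cN(\tau I^{100},L,\zeta)$ does not involve $u$. It is holomorphic on
$\{|\ell^2|>\frac1{16}|I|^2\}$, a set that contains $\{\ell^2=I^2\neq0\}$, and
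\begin{equation}\label{eq:e2}
\cN_1-F^i=O(\tau|\ell^2|^{32})\qquad\text{where }|\ell^2|>\tfrac1{16}|I|^2 .
\end{equation}
On the intersection of these two regions, $\Lambda\leq C|I|^{-2}$. There the functions
\begin{equation}\label{eq:e3}
k_\varsigma=\tau I^{100}\,\chi_{\varsigma\tau I^{100}}\circ\Psi_1=O(\tau|I|^{64}),
\qquad\varsigma\in[0,1],
\end{equation}
are holomorphic, and they are single-valued because $\chi$ is even in $u$. The flow of the
time-dependent hamiltonian $k_\varsigma$ preserves $I$ and $\mu$, and it acts on $\eta$ by
$\theta_{\varsigma\tau I^{100}}$. Its time-one map therefore pulls back $G\circ\Psi_1$ to $\cN_1$.

Multiply the vector field of $k_\varsigma$ by a smooth real function of $|\ell^2|/|I|^2$ that
equals $1$ on $[\frac15,\frac12]$ and is supported in $[\frac18,\frac34]$. Let $T$ be the time-one
map of the result. Each derivative of the cut-off function costs a factor $|I|^{-2}$. So does each
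derivative in \eqref{eq:e1} and \eqref{eq:e3}, by Cauchy's estimates on balls of radius $c|I|^2$.
Similarly each derivative in \eqref{eq:e2} costs $|\ell^2|^{-1}$. In particular, $T$ is a
diffeomorphism that tends to the identity in $C^{11}$, and it changes $|\ell^2|/|I|^2$ by $O(\tau)$.

Let ${\mathcal J}$ be the complex structure of ${\mathcal Y}$. Define
$$(\tilde{\mathcal J},\tilde\omega,\tilde G)=
\begin{cases}
({\mathcal J},\ \omega,\ G\circ\Psi_1)&\text{where }|\ell^2|<\frac13|I|^2,\\
(T_*{\mathcal J},\ T_*\omega,\ \cN_1\circ T^{-1})&\text{where }|\ell^2|>\frac14|I|^2,\\
({\mathcal J},\ \omega,\ F^i)&\text{where }I=\ell^2=0.
\end{cases}$$
The first two lines agree on their overlap, where $T^{-1}$ is the inverse of the holomorphic
symplectic time-one map of $k_\varsigma$. By the estimates above, the difference between this triple
and $({\mathcal J},\omega,F^i)$ is $O\bigl(\tau(|I|^2+|\ell^2|)^2\bigr)$, together with its first ten
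derivatives. Hence the triple is of class $C^{10}$ on all of ${\mathcal Y}$, and it converges to
$({\mathcal J},\omega,F^i)$ in $C^{10}$.

On a dense open set, the Nijenhuis tensor of $\tilde{\mathcal J}$ vanishes, $\tilde\omega$ is closed
and of type $(2,0)$, and $\tilde G$ and $I$ satisfy the Cauchy-Riemann equations. By continuity these
statements hold everywhere. The Newlander-Nirenberg theorem, in the finitely differentiable form of
\cite{NW}, shows that $\tilde{\mathcal J}$ is a complex structure with holomorphic charts of class
$C^{10}$. For this structure $\tilde\omega$, $\tilde G$ and $I$ are holomorphic.

The whole construction commutes with $K$ and with complex conjugation. So $K$ acts by biholomorphisms,
and conjugation is an anti-holomorphic involution for $\tilde{\mathcal J}$. Its fixed set $Y$ thereby
acquires an analytic structure, for which $\tilde\omega$, $\tilde G$ and $I$ are real and analytic.
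This proves (2) and (3). At real points with $I>\rho_*/10$ one has $\ell/I\leq C\eps$. These points
lie in the first region, since $\eps$ was chosen small, and (1) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:glue}}
Choose equivariant diffeomorphisms $\Pi$ of $\hat X$ that tend to the identity in $C^\infty$ and equal
$\tilde R^{-1}\hat R$ on $\hat Y(\frac25)\setminus\hat Y(\frac15)$. Outside the closure of
$Y(\frac15)$, use $\Pi\Psi$ to pull back to $X$ the analytic structure and symplectic form of $\hat X$,
and the functions $\tilde H,\tilde F$. On $Y(\frac25)$, use $R$ to pull back the objects of Proposition
\ref{prop:fill}, with the hamiltonian $\rho^2\cE(I/\rho)$, where $\rho^2=\eps^{-2}\tilde G_1$. On the
overlap $\tilde R\Pi\Psi=\Psi_1R$, so the definitions agree by Lemma \ref{lem:R}.

The result is a $K$-invariant analytic structure on $X$, with an analytic symplectic form $\tilde\omega$
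and analytic functions $\tilde H,\tilde F$. These functions commute on an open set, and so on all of the
connected manifold $X$. Moreover $\tilde\omega\to\omega$ and $\tilde H\to H$ in $C^{10}$.

It remains to return to the standard structures. As a $K$-space, $X=\R_+\times S^1\times(X/K)$. The
Grauert-Morrey theorem \cite{Grauert}, applied to each of the three components and followed by averaging
over $S^1$, approximates the identity map in $C^{10}$ by an equivariant analytic diffeomorphism from the
new structure to the standard one. Thus one may assume that $\tilde\omega,\tilde H,\tilde F$ are analytic
in the standard sense, with convergence in $C^9$.

Contract $\omega$ and $\tilde\omega$ with the Euler vector field to obtain primitives, and apply Moser's
argument to the segment between them. Moser's vector field is analytic, $K$-invariant and $C^9$-small. It
is complete because $X/K$ is compact. So one may further assume that $\tilde\omega=\omega$. The function
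$\mu$ is then the standard momentum, as this is the unique homogeneous generator of the $S^1$-action.

By Proposition \ref{prop:convex}, $\tilde H$ eventually has positive definite fibre hessian. By (B3), there
is a point with $\mu=0$ in the shell $Y(\frac12)\setminus Y(\frac15)$ at which the unperturbed integrals
have rank $\dim\Sigma+1$. This persists for $\tilde H,\tilde F$. Select $\dim\Sigma+1$ of the integrals,
including $\tilde H$ and $\mu$, that are independent at a point with $\mu=0$. By continuity and homogeneity
they are also independent at a point with $\mu=1$.

Now reduce by $S^1$. The quotient of $\{\mu=0\}$ is $T^*\Sigma\setminus0$, and there $\tilde H$ is a Finsler
hamiltonian. The quotient of $\{\mu=1\}$ is the whole of $T^*\Sigma$, and there the fibre hessian of
$\tilde H$ is uniformly positive definite. In both cases the selected integrals other than $\mu$ descend to
$\dim\Sigma$ analytic commuting functions that are independent somewhere. \qed

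\section{Exotic spheres and $7$-manifolds}\label{sec:top}

\subsection{Existence in dimension $7$}
In case (A), a change of basis induces a diffeomorphism of $S^3\times S^3$, called a \emph{word map}. The next
lemma is due to Fried \cite{Fried}. A derivation from Kreck's computation of the mapping class group is included
for convenience.

\begin{lemma}\label{lem:word}
Every diffeomorphism of $S^3\times S^3$ is isotopic to a word map.
\end{lemma}

\begin{proof}
Word maps form a group, and they realize every automorphism of $H_3=\Z^2$. By \cite{Kreck}, see also
\cite{Krylov}, the group ${\mathcal T}$ of isotopy classes that act trivially on $H_3$ is an extension
$$0\to\Theta_7\to{\mathcal T}\to\Hom(H_3,S\pi_3(\SO_3))\to0 .$$
Here $\Theta_7\cong\Z_{28}$ consists of the classes supported in a disc, and $S\pi_3(\SO_3)\cong\Z$ is the image
of $\pi_3(\SO_3)$ in $\pi_3(\SO_4)$. The last map records the derivative normal to embedded $3$-spheres. The word
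maps
$$\alpha(u,v)=(u,uvu^{-1}),\qquad\beta(u,v)=(vuv^{-1},v)$$
map to a basis of the quotient, because $\Ad:S^3\to\SO_3$ generates $\pi_3$.

Deform $\Ad$ to a map that is constant near $1$. Then the commutator $f=\alpha^{-1}\beta\alpha\beta^{-1}$ becomes
supported in a disc. The corresponding homotopy sphere is $(D^4\times S^3)\cup_f(S^3\times D^4)$. Since $\beta$
extends over the first piece and $\alpha$ over the second, one may replace $f$ by $\beta\alpha$. This gives the
boundary of the plumbing of the two $D^4$-bundles over $S^4$ with clutching maps $\Ad^{\pm1}$ \cite{Milnor}. Each
bundle has Euler number $0$ and Pontryagin number $\pm4$, so the plumbing has signature $0$ and $p_1^2=\pm32$. The
Eells-Kuiper invariant \cite{EK} of the boundary is $\pm32/(2^7\cdot7)=\pm1/28$. Hence $f$ generates $\Theta_7$.
\end{proof}

\begin{proof}[Proof that {\rm(1)} implies {\rm(2)} and {\rm(3)} in Theorem \ref{thm:7}]
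The group $H_3(\Sigma)\cong H^4(\Sigma)$ is cyclic. By Smale's theorem \cite{Smale}, $\Sigma$ has a handle
decomposition with one handle of each index $0,3,4,7$; for a homotopy sphere, the middle handles are a cancelling
pair. The union of the first two handles is a $D^4$-bundle over $S^3$, which is trivial since $\pi_2(\SO_4)=0$. The
same holds for the last two. So $\Sigma$ is obtained by gluing two copies of $D^4\times S^3$. By Lemma
\ref{lem:word}, the two ends may be taken to be determined by bases in case (A). Proposition \ref{prop:bridge} and
Theorem \ref{thm:glue} apply.
\end{proof}

\subsection{Necessity}
Two results on topological entropy are needed.
\begin{itemize}
\item (Macarini-Schlenk \cite{MS}, with Gromov \cite{Gromov}.) Let $\Sigma$ be closed and simply connected, and
suppose that the Betti numbers of its based loop space over some prime field grow exponentially. Then the hamiltonian
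flow on any fibrewise star-shaped regular energy level in $T^*\Sigma$ has positive topological entropy.
\item (Liu-Liu-Zhang \cite[Theorem 1.1]{LLZ}.) If a hamiltonian is real-analytically completely integrable on a
connected neighbourhood of a compact connected regular energy level, then its flow on that level has zero topological
entropy.
\end{itemize}

\begin{proof}[Proof that {\rm(2)} or {\rm(3)} implies {\rm(1)} in Theorem \ref{thm:7}]
Let $r$ be the minimal number of generators of $H_3(\Sigma)\cong H^4(\Sigma)$, and choose a prime $p$ with
$\dim H_3(\Sigma;\Z_p)=r$. Up to homotopy, $\Sigma$ has $r$ cells in each of the dimensions $3$ and $4$, and one in each
of the dimensions $0$ and $7$. The Adams-Hilton model \cite{AH} of its loop space over $\Z_p$ is a free algebra on $r$
cycles of degree $2$, $r$ cycles of degree $3$, and one generator of degree $6$. The boundary of the last generator has
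odd degree. Hence the free algebra on the generators of degree $2$ is a retract of the model, and the $2k$-th Betti
number of the loop space is at least $r^k$. Under (2) or (3), a high energy level is compact, connected, regular and
fibrewise star-shaped. The two results above then force $r\leq1$.
\end{proof}

\subsection{Kervaire spheres}
\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $m=2k+1$. The Kervaire sphere is the boundary of the plumbing of two copies of the tangent disc bundle of $S^m$, whose
clutching map is $u\mapsto R_u$. It is therefore \cite{Milnor,Bredon} the union of $D^m\times S^{m-1}$ and
$S^{m-1}\times D^m$ along the map
$$(u,v)\mapsto(R_{v'}u,\ v'),\qquad v'=R_uv .$$
Since $R_{v'}=R_uR_vR_u$, $R_uu=u$ and $R_vv=v$, this map is $(u,v)\mapsto(R_uR_vu,\ R_uR_vv)$. In case (B), it is the change
of coordinates given by conjugating the standard basis by $c_1c_2$. Proposition \ref{prop:bridge} and Theorem
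\ref{thm:glue} apply.
\end{proof}

\section{Conclusion}
For $2$-connected $7$-manifolds, the growth of the loop space homology is the only obstruction to real-analytic complete
integrability of a convex hamiltonian. The bridges of section \ref{sec:hitchin} consist of riemannian metrics, but the
hamiltonian \eqref{eq:pend} is not quadratic in the momenta.

\begin{question}
Can the hamiltonian in Theorem \ref{thm:7} be taken to be riemannian?
\end{question}

Every homotopy $n$-sphere with $n\geq6$ has the form \eqref{eq:sigma} with $B_0$ and $B_1$ points. Apart from the two
families treated here, however, I know of no bridges that produce exotic spheres.

\begin{question}
Is there a homotopy sphere, for instance one that bounds no parallelizable manifold, whose cotangent bundle has no
real-analytically completely integrable convex hamiltonian?
\end{question}

\end{document}
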